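\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\topm}{\leq_{\mathrm{top}}}
\newcommand{\topeq}{\equiv_{\mathrm{top}}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Spec}{\mathcal S}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{The cardinal spectrum of topological equivalence classes of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two trees are topological twins if each contains a subdivision of the other. Wu and Lu proved that a countable tree has $1$, $\aleph_0$, or $2^{\aleph_0}$ topological twins up to isomorphism. We determine the possible numbers in every cardinality. For trees of order $\aleph_\alpha$, they are exactly the powers $\mu^\lambda$ with $\aleph_0\leq\mu\leq\aleph_0+|\alpha|$ and $0\leq\lambda\leq\aleph_\alpha$. For countable $\alpha$, this leaves $1$, $\aleph_0$, and the cardinals $2^\lambda$ with $\aleph_0\leq\lambda\leq\aleph_\alpha$. A well-founded recursion gives the value for every tree, and we obtain a nonrecursive formula whenever $|\alpha|\leq2^{\aleph_0}$. The proof combines an exact count for self-similar trees with a counting theorem for multisets of arbitrary size over a well-quasi-order.
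\end{abstract}

\section{Introduction}

We work in ZFC. Trees are nonempty connected acyclic simple graphs, and the order $|T|$ of a tree may be any cardinal. As in \cite{BS23}, a tree is \emph{large} if one of its rays passes through infinitely many vertices of degree at least $3$; the other trees are \emph{small}. For an infinite cardinal $\kappa$, let $c(\kappa)$ be the number of cardinals that are at most $\kappa$. Thus $c(\aleph_\alpha)=\aleph_0+|\alpha|$.

The notation $S\topm T$ means that $T$ contains a subdivision of $S$, that is, $S$ is a topological minor of $T$. If also $T\topm S$, then $S$ and $T$ are \emph{topological twins}, written $S\topeq T$. The isomorphism types of the topological twins of $T$ form a set $[T]$. Our subject is the cardinal $|[T]|$.

The problem originates in the corresponding question for subgraph embeddings. There the number of twins is $1$ or infinite for rayless trees, by Bonato and Tardif \cite{BT06}, and for rooted trees, by Tyomkyn \cite{Tyomkyn09}. For general trees every positive integer occurs \cite{AKLTW23}. For linear orders, Laflamme, Pouzet, and Woodrow \cite{LPW} proved the trichotomy $1,\aleph_0,2^{\aleph_0}$ in the countable case and showed that every infinite cardinal occurs once the size is unrestricted.

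For topological minors, the number of equivalence classes is known in all cardinalities: Krill and Pitz \cite{KP24} showed that the trees of infinite order $\kappa$ fall into exactly $\kappa^+$ classes. Less is known about the size of one class. Bruno and Szeptycki proved that $|[T]|\in\{1,2^{\aleph_0}\}$ for locally finite $T$ \cite{BS22}. They also proved that $|[T]|$ is always $1$ or infinite, and that it is at least $2^{\aleph_0}$ for large $T$ \cite{BS23}. The closest earlier result is due to Wu and Lu \cite[Theorem~1.1 and Corollary~1.2]{WL26}. They proved that $|[T]|\in\{1,\aleph_0,2^{\aleph_0}\}$ for countable $T$, and described the value for countable small trees by a recursion on Schmidt rank. For uncountable trees, the lower bounds in \cite{BS23} are the only earlier results we know of.

For an infinite cardinal $\kappa$, put
\[
 \Spec(\kappa)=\{\mu^\lambda:\aleph_0\leq\mu\leq c(\kappa),\ 0\leq\lambda\leq\kappa\},
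\]
where $\mu$ and $\lambda$ range over cardinals. The main theorem identifies this set as the spectrum of the problem.

\begin{theorem}\label{thm:main}
For every infinite cardinal $\kappa$,
\[
 \{\,|[T]|:T\text{ is a tree of order }\kappa\,\}=\Spec(\kappa).
\]
Each value is attained by a rayless tree of order $\kappa$, and each value that is at least $2^{\aleph_0}$ is also attained by a large tree of order $\kappa$. For every tree, small or large, $|[T]|$ is determined by a recursion along the rooted topological-minor order.
\end{theorem}

The trichotomy of Wu and Lu is the case $\kappa=\aleph_0$ of the following consequence.

\begin{corollary}\label{cor:low}
Let $\aleph_0\leq\kappa<\aleph_{\omega_1}$. The values of $|[T]|$ for trees of order $\kappa$ are exactly $1$, $\aleph_0$, and the cardinals $2^\lambda$ with $\aleph_0\leq\lambda\leq\kappa$.
\end{corollary}

Some bound on $\kappa$ is needed here. The spider with $\kappa$ legs of length $2$ has $c(\kappa)$ twins, one for each possible number of additional legs of length $1$. For $\kappa=\aleph_{\omega_1}$ this number is $\aleph_1$, which is not a power of $2$ if the continuum hypothesis fails. For $\kappa=\aleph_{\omega_\omega}$ it is $\aleph_\omega$, which is never a power of $2$.

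We also describe $|[T]|$ without recursion. Let $d(T)$ be the number of isomorphism types of trees $S\topm T$. Let $\orb(S)$ be the number of vertex orbits of the automorphism group of $S$, and put
\[
 \Lambda(T)=\aleph_0+\sup\{\orb(S):S\text{ is a tree and }S\topm T\}.
\]
Call $T$ \emph{elementary} if, for some finite $X\subseteq V(T)$, the forest $T-X$ consists of finitely many rays and any number of finite trees of bounded order. For $v\in V(T)$ and a finite rooted tree $A$, let $n_v(A)$ be the number of components of $T-v$ that are isomorphic to $A$ when rooted at the neighbour of $v$.

\begin{theorem}\label{thm:formulas}
Let $T$ be a tree of infinite order $\kappa$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $d(T)=|[T]|+c(\kappa)$.
\item If $T$ is not elementary, then $2^{\Lambda(T)}\leq|[T]|\leq c(\kappa)^{\Lambda(T)}$. In particular, $|[T]|=2^{\Lambda(T)}$ if $c(\kappa)\leq2^{\aleph_0}$.
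\item If $T$ is elementary, then $|[T]|$ is the maximum of $1$ and the cardinals $c(n_v(B))$, taken over all vertices $v$ and finite rooted trees $B$ such that $n_v(B)$ is infinite and $n_v(A)\leq n_v(B)$ for some proper rooted topological minor $A$ of $B$.
\end{enumerate}
\end{theorem}

For countable trees, this replaces the recursion in \cite{WL26} by a direct criterion.

\begin{corollary}\label{cor:countable}
A countable tree that is not elementary has $2^{\aleph_0}$ topological twins. A countable elementary tree has $\aleph_0$ topological twins if some vertex has infinitely many neighbours that are not leaves, and one otherwise.
\end{corollary}

The proof first treats rooted trees, which are well-quasi-ordered by Nash-Williams's theorem \cite{NW65}. We separate the vertices whose subtree is equivalent to the whole tree from the remaining vertices. This device goes back to Nash-Williams and underlies the rank in \cite[Section~4]{KP24}. If the root is the only vertex of the first kind, the problem reduces to counting multisets. Otherwise the tree is self-similar in the sense of \cite[Section~2.2]{BS23}. The plan of combining a finite core with multiset counts is taken from \cite{WL26}, although our core is defined differently and exists for large trees as well.

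Three ingredients are new: a counting formula for multisets of arbitrary size, an exact formula for self-similar trees, and a proof that choosing a root never changes the number of twins. Throughout, we count topological minors together with twins, which allows the induction to pass through self-similar trees.

Section~2 introduces rooted models and spines. Section~3 counts multisets and proves the required fact about cardinal products. Section~4 treats self-similar trees and the finite core. Section~5 carries out the recursion, removes the root, and deduces the results above.

\section{Rooted models, spines, and side trees}

\begin{definition}\label{def:multiset}
In a quasi-order $(Q,\leq)$, write $x\equiv y$ if $x\leq y\leq x$, and $x<y$ if $x\leq y$ and $y\not\leq x$. A \emph{multiset over $Q$} is an indexed family of elements of $Q$, of any cardinality, considered up to reindexing. Its members are counted with repetition, and $M+N$ denotes the disjoint union. We write $N\leq M$ if there is an injection $f$ from the members of $N$ to the members of $M$ such that $a\leq f(a)$ for all $a$.

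For $x\in Q$, put
\[
 \nu(x)=|\{y\in Q:y\equiv x\}|,\qquad \delta(x)=|\{y\in Q:y\leq x\}|,\qquad D(x)=\aleph_0+\delta(x).
\]
For a multiset $M$, define $\nu(M)$, $\delta(M)$, and $D(M)$ in the same way, by counting multisets.
\end{definition}

Recall that $Q$ is a \emph{well-quasi-order} if for each sequence $(x_n)_{n<\omega}$ in $Q$ there are $i<j$ with $x_i\leq x_j$. In that case $<$ is well founded, and every $Y\subseteq Q$ has a finite subset $Y_0$ such that each element of $Y$ lies above an element of $Y_0$. By an \emph{antichain} we mean a set that contains no distinct $x,y$ with $x\leq y$. Antichains in a well-quasi-order are finite.

For a vertex $v$ of a rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants, rooted at $v$. A \emph{rooted ray} is a ray rooted at its first vertex. Stars are rooted at their centres. We write $(T,r)$ when the root $r$ has to be displayed.

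\begin{definition}\label{def:model}
A \emph{model} of a tree $S$ in a tree $T$ is the restriction to $V(S)$ of an embedding of a subdivision of $S$ into $T$. For rooted trees, a \emph{rooted model} is a model that preserves the tree order; it need not send the root to the root. We write $S\leq T$ if a rooted model of $S$ in $T$ exists.
\end{definition}

Equivalently, a map $\phi:V(S)\to V(T)$ is a rooted model if, for each $u\in V(S)$, there is an injection $u'\mapsto w(u')$ from the children of $u$ to the children of $\phi(u)$ such that $\phi(u')\in V(T_{w(u')})$. We then say that the edge $uu'$ \emph{leaves through} $w(u')$. A rooted model gives $S_u\leq T_{\phi(u)}$ for every $u$. Any model that sends the root to the root is a rooted model.

We identify isomorphic rooted trees. The next theorem is due to Nash-Williams \cite{NW65}; see also \cite{Kuhn01} and, for this formulation, \cite[Section~4]{KP24}.

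\begin{theorem}\label{thm:NW}
For every infinite cardinal $\kappa$, the rooted trees of order at most $\kappa$ are well-quasi-ordered by $\leq$.
\end{theorem}

Thus $\nu(T)$ counts the rooted twins of $T$, and $\delta(T)$ counts its rooted topological minors. Neither depends on the choice of $\kappa\geq|T|$. If $T$ is infinite, then so is $\delta(T)$.

Let $M(T)$ be the multiset of the trees $T_u$, where $u$ runs over the children of the root. To \emph{attach} a multiset $N$ of rooted trees at a vertex is to take disjoint copies of its members and make their roots new children of that vertex. Attaching $N$ at a single root gives the tree $\tr N$, so that $M(\tr N)=N$. We write $\tr S$ and $\tr{S,T}$ when $N$ has one or two members.

\begin{lemma}\label{lem:root}
Let $S$ and $T$ be rooted trees. A rooted model of $S$ in $T$ sending the root to the root exists if and only if $M(S)\leq M(T)$. Moreover, $S\leq T$ if and only if $M(S)\leq M(T)$ or $\{S\}\leq M(T)$. Consequently, $D(T)=D(M(T))$.
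\end{lemma}

\begin{proof}
The first assertion restates the local description of rooted models. A rooted model that moves the root has its image in one member of $M(T)$, which gives the second. It follows that $\delta(M(T))\leq\delta(T)\leq2\delta(M(T))$.
\end{proof}

\begin{definition}\label{def:spine}
The \emph{spine} of a rooted tree $T$ is $\Sigma(T)=\{v\in V(T):T_v\equiv T\}$. It contains the root and all ancestors of its vertices. The tree is \emph{self-similar} if $|\Sigma(T)|>1$. For $v\in\Sigma(T)$, let $N_v$ be the multiset of the trees $T_u$, where $u$ runs over the children of $v$ outside the spine. The \emph{side tree} at $v$ is $R_v=\tr{N_v}$.
\end{definition}

Every member of $N_v$ is strictly below $T$. For small trees, the observation behind part (ii) below appears in \cite[Section~4.1]{BS23}.

\begin{lemma}\label{lem:spine}
Let $T$ be a rooted tree with spine $\Sigma$.
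\begin{enumerate}[label=\textup{(\roman*)}]
\item Every rooted model of $T$ in itself maps $\Sigma$ into $\Sigma$, and every edge of the spine leaves through a spine vertex.
\item If $T$ is not self-similar, then $S\equiv T$ if and only if $M(S)\equiv M(T)$. Hence $\nu(T)=\nu(M(T))$.
\item If $T$ is self-similar, then every $v\in\Sigma$ has a child in $\Sigma$ and satisfies $R_v<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is such a model and $u\in\Sigma$, then $T\leq T_u\leq T_{\phi(u)}$, so $\phi(u)\in\Sigma$. Since $\Sigma$ is closed under ancestors, (i) follows.

For (ii), let $r$ and $s$ be the roots of $T$ and $S$, and let $\phi:T\to S$ and $\psi:S\to T$ be rooted models. By (i), $\psi\phi(r)=r$. A rooted model sends no vertex other than the root to the root. Thus $\phi(r)=s$ and $\psi(s)=r$, and Lemma~\ref{lem:root} gives $M(S)\equiv M(T)$. The same lemma gives the converse.

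For (iii), let $u\in\Sigma$ be a child of the root. A rooted model of $T$ in $T_v$ sends $u$ to a proper descendant of $v$ in $\Sigma$, so $v$ has a child in $\Sigma$. Clearly $R_v\leq T$. A rooted model of $T$ in $R_v$ would place $T_u$ in a member of $N_v$, which is impossible because $T_u\equiv T$.
\end{proof}

\section{Arbitrary multisets over a well-quasi-order}

In this section, $M$ is a multiset over a well-quasi-order $Q$.

\begin{definition}\label{def:levels}
For $x\in Q$, let $m_M(x)$ be the number of members $a$ of $M$ with $x\leq a$. The \emph{exceptional part} $F(M)$ consists of the members $a$ for which $m_M(a)$ is finite. A \emph{level} of $M$ is an infinite value of $m_M$. For a level $\theta$, put
\[
 L_\theta=\{x\in Q:m_M(x)=\theta\},\qquad
 I_\theta=\{x\in Q:x\leq y\text{ for some }y\in L_\theta\},
\]
and let $M_\theta$ consist of the members of $M$ that lie in $L_\theta$. The level is \emph{flexible} if $I_\theta$ is infinite or $L_\theta$ is not an antichain.
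\end{definition}

Note that $x\leq y$ implies $m_M(x)\geq m_M(y)$, and that $N\leq M$ implies $m_N\leq m_M$. In the next proof, statement \eqref{eq:few} is \cite[Lemma~3.1]{KP24}, and the greedy embedding is the one used for \cite[Lemma~3.2]{KP24}.

\begin{lemma}\label{lem:levels}
The multiset $M$ has finitely many levels, $F(M)$ is finite, and $M=F(M)+\sum_\theta M_\theta$. For each level $\theta$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|M_\theta|=\theta$, and every element of $I_\theta$ lies below $\theta$ members of $M_\theta$.
\item A multiset $N$ satisfies $N\leq M_\theta$ if and only if $|N|\leq\theta$ and all members of $N$ lie in $I_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m_M$ took infinitely many values, we could choose $x_0,x_1,\ldots$ with $m_M(x_0)<m_M(x_1)<\cdots$. Then $x_i\leq x_j$ would fail for all $i<j$. So there are finitely many levels.

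For every infinite cardinal $\eta$,
\begin{equation}\label{eq:few}
 \text{fewer than $\eta$ members $a$ of $M$ satisfy $m_M(a)<\eta$.}
\end{equation}
Indeed, all these members lie above finitely many of them, say $a_1,\ldots,a_k$, and $\sum_i m_M(a_i)<\eta$. Taking $\eta=\aleph_0$ and $\eta=\theta^+$ shows that $F(M)$ is finite and $|M_\theta|\leq\theta$. If $x\in L_\theta$, then each of the $\theta$ members $a\geq x$ has $m_M(a)\leq\theta$. By \eqref{eq:few}, equality holds for $\theta$ of them. This proves (i).

The conditions in (ii) are clearly necessary. If they hold, well-order the members of $N$ in type at most $\theta$ and choose their images one at a time. At each step fewer than $\theta$ members of $M_\theta$ have been used, so (i) provides an unused image.
\end{proof}

\begin{definition}\label{def:h}
For cardinals $\ell\geq1$ and $\theta\geq\aleph_0$, let $h(\ell,\theta)$ be the number of multisets of size at most $\theta$ over a set of size $\ell$. For a level $\theta$ of $M$, put $h_\theta=h(|I_\theta|,\theta)$.
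\end{definition}

The function $h$ is nondecreasing in both variables, and
\begin{equation}\label{eq:h}
 h(\ell,\theta)=
 \begin{cases}
 c(\theta)^\ell,&\ell\leq\theta,\\
 \ell^\theta,&\ell>\theta.
 \end{cases}
\end{equation}
In the first case, the $\ell$ multiplicities are arbitrary cardinals at most $\theta$. In the second, there are at most $(\ell+1)^\theta$ such multisets, and they include the $\ell^\theta$ subsets of size $\theta$. In particular, $h(\ell,\theta)=c(\theta)$ for finite $\ell$, whereas
\begin{equation}\label{eq:h-infinite}
 h(\ell,\theta)\geq\ell^{\min\{\ell,\theta\}}\geq\ell+2^{\aleph_0}\qquad\text{for infinite }\ell.
\end{equation}

The first formula below extends the countable multiset theorem of Wu and Lu \cite[Theorem~3.6]{WL26}. The exceptional part is handled as in their Lemma~3.5.

\begin{theorem}\label{thm:multiset}
Suppose that $\nu(a)$ is $1$ or infinite for every member $a$ of $F(M)$. Then
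\begin{align}
 \nu(M)&=\prod_{a\in F(M)}\nu(a)\cdot\prod_{\theta\text{ flexible}}h_\theta,\label{eq:nuM}\\
 D(M)&=\aleph_0\cdot\prod_{a\in F(M)}D(a)\cdot\prod_{\theta}h_\theta,\label{eq:DM}
\end{align}
where $\theta$ runs over the levels of $M$ and empty products equal $1$.
\end{theorem}

\begin{proof}
Write $F=F(M)$. Every $N\leq M$ is a sum of a multiset below $F$ and one multiset below each $M_\theta$. Hence $\delta(M)$ lies between the maximum and the product of the finitely many cardinals $\delta(F)$ and $\delta(M_\theta)$. Lemma~\ref{lem:levels}(ii) gives $\delta(M_\theta)=h_\theta$. Also, $\delta(F)$ is at least each $\delta(a)$ with $a\in F$ and at most $\prod_{a\in F}(\delta(a)+1)$. This proves \eqref{eq:DM}.

Call a multiset $B$ \emph{$\theta$-admissible} if it has size $\theta$, its members lie in $L_\theta$, and each element of $L_\theta$ lies below $\theta$ of its members. Let $g_\theta$ be the number of such multisets. The multiset $M_\theta$ is $\theta$-admissible, and any two $\theta$-admissible multisets are equivalent by the greedy argument in Lemma~\ref{lem:levels}.

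If $N\equiv M$, then $m_N=m_M$. Thus $N$ has the same levels and the same sets $L_\theta$, and each $N_\theta$ is $\theta$-admissible. The set on which $m_M$ is finite is closed upwards, so $F(N)\equiv F$. Conversely, choose $F'\equiv F$ and a $\theta$-admissible multiset for each level. Their sum is equivalent to $M$, and the summands can be recovered from it using $m_M$. Therefore
\[
 \nu(M)=\nu(F)\cdot\prod_\theta g_\theta.
\]

Suppose that $f$ and $g$ witness $F\leq F'$ and $F'\leq F$. Then $gf$ permutes the finitely many members of $F$, and $a\leq f(a)\leq gf(a)$. Going around a cycle of $gf$ shows that $a\equiv f(a)$. So $F'\equiv F$ exactly when $F'$ arises by replacing each member of $F$ by an equivalent element. An infinite set $E$ carries $|E|$ multisets of any given positive finite size. Our hypothesis now gives $\nu(F)=\prod_{a\in F}\nu(a)$.

We next compute $g_\theta$. If $L_\theta$ is an antichain, each of its elements must have multiplicity $\theta$, so $g_\theta=1$. Otherwise, choose a maximal family of pairwise disjoint two-element sets $\{x_i,y_i\}\subseteq L_\theta$ with $x_i\leq y_i$, and let $Z$ be the set of all $x_i$. The uncovered elements form an antichain, so there are finitely many of them. Thus $Z\neq\varnothing$, and $|Z|=|L_\theta|$ if $L_\theta$ is infinite. In either case, $h(|Z|,\theta)=h(|L_\theta|,\theta)$. Replace every occurrence of each $x_i$ in $M_\theta$ by $y_i$. The resulting multiset $B_0$ is $\theta$-admissible and has no member in $Z$. The multisets $B_0+B$, where $B$ is a multiset over $Z$ of size at most $\theta$, are distinct and $\theta$-admissible. Hence $g_\theta=h(|L_\theta|,\theta)$.

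It remains to compare $p=\prod_\theta g_\theta$ with $q=\prod_{\theta\text{ flexible}}h_\theta$. Since $L_\theta\subseteq I_\theta$, we have $p\leq q$. Let $\theta$ be flexible. If $I_\theta$ is finite, then $L_\theta$ is not an antichain, and $h_\theta=c(\theta)=g_\theta$. Suppose that $I_\theta$ is infinite. It is covered by the finitely many sets $L_\eta$ with $\eta\geq\theta$, so $|L_\eta|\geq|I_\theta|$ for one of them. This $L_\eta$ is infinite and hence not an antichain, which gives $h_\theta\leq h(|L_\eta|,\eta)=g_\eta$. Thus each of the finitely many factors of $q$ is an infinite cardinal at most $p$, and $q\leq p$.
\end{proof}

The following fact is a variant of the classical formula for products of nondecreasing sequences of cardinals \cite[Lemma~5.9]{Jech03}. We derive it from Lemma~\ref{lem:levels}.

\begin{lemma}\label{lem:products}
The set $\Spec(\kappa)$ is closed under products of at most $\kappa$ factors. If $\aleph_0\leq\theta\leq\kappa$ and $\xi$ is the supremum of a nonempty family of at most $\theta$ elements of $\Spec(\kappa)$, then $\xi^\theta\in\Spec(\kappa)$.
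\end{lemma}

\begin{proof}
A product of the stated kind is the product of a multiset $M$ of at most $\kappa$ cardinals between $\aleph_0$ and $c(\kappa)$. These cardinals are well ordered, so Lemma~\ref{lem:levels} applies. For a level $\eta$, let $\pi$ be the product and $\mu$ the supremum of $M_\eta$. The sum of $\eta$ copies of $M_\eta$ is below $M_\eta$, so $\pi^\eta\leq\pi$. Hence $\mu^\eta\leq\pi^\eta\leq\pi\leq\mu^\eta$, and $\pi\in\Spec(\kappa)$. The product of $M$ is therefore a finite product of infinite elements of $\Spec(\kappa)$. It equals $1$ or its largest factor.

For the second assertion, let $\pi$ be the product of the given family. Then $\xi\leq\pi\leq\xi^\theta$, so $\xi^\theta=\pi^\theta\in\Spec(\kappa)$.
\end{proof}

\section{Self-similar trees and canonical decomposition}

All trees in this section are rooted. The rooted ray is self-similar and has $\nu=1$ and $\delta=\aleph_0$. We first count the twins of every other self-similar tree.

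\begin{definition}\label{def:parameters}
For a self-similar tree $T$ with spine $\Sigma$, put
\[
 \sigma=|\Sigma|,\qquad \beta=\sup_{v\in\Sigma}D(R_v),\qquad
 J=\{B:B\leq N_v\text{ for some }v\in\Sigma\}.
\]
\end{definition}

Both $\sigma$ and $\beta$ are infinite. Since $D(R_v)=D(N_v)$, we have $\beta\leq\aleph_0+|J|\leq\sigma\beta$.

\begin{lemma}\label{lem:minor-shape}
Let $T$ be self-similar and $S\leq T$. Then $\tr S\leq T$, and $\tr S$ arises from a rooted tree of order at most $\sigma$ by attaching at most $\sigma$ multisets from $J$ at its vertices.
\end{lemma}

\begin{proof}
Some member of $M(T)$ is equivalent to $T$. Hence there is a rooted model $\phi$ of $U=\tr S$ in $T$ that sends the root to the root. The set $U_0=\phi^{-1}(\Sigma)$ contains the root, is closed under ancestors, and has size at most $\sigma$.

Fix $u\in U_0$ and consider its children $u'\notin U_0$. The trees $U_{u'}$ for which $uu'$ leaves through a vertex outside $\Sigma$ form a multiset below $N_{\phi(u)}$. There are at most $\sigma$ remaining children $u'$, since their edges leave through distinct spine vertices. For each of them, $\phi(u')\notin\Sigma$, so $U_{u'}$ is below a member of some $N_v$. Thus $\{U_{u'}\}\in J$.
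\end{proof}

The next theorem sharpens, for self-similar trees, the lower bound $2^{\aleph_0}$ of Bruno and Szeptycki \cite[Section~3]{BS23} to an exact value.

\begin{theorem}\label{thm:self-similar}
If $T$ is self-similar and is not a rooted ray, then $\nu(T)=\delta(T)=\beta^\sigma$.
\end{theorem}

\begin{proof}
There are at most $2^\sigma$ rooted trees of order at most $\sigma$, and $J$ contains the empty multiset. Lemma~\ref{lem:minor-shape} therefore gives
\[
 \nu(T)\leq\delta(T)\leq2^\sigma\cdot(\sigma|J|)^\sigma\leq\beta^\sigma.
\]
We have to show that $\nu(T)\geq\beta^\sigma$.

Assume first that every spine vertex has exactly one child in the spine. Then the spine is a ray $v_0v_1\ldots$, and we write $N_i=N_{v_i}$. Given $i$ and $n$, take a rooted model of $T$ in $T_{v_n}$. By Lemma~\ref{lem:spine}(i), it sends $v_i$ to some $v_j$ with $j\geq n$, and $v_iv_{i+1}$ leaves through $v_{j+1}$. Thus $N_i\leq N_j$. It follows that every $B\in J$ satisfies $B\leq N_j$ for infinitely many $j$.

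For a sequence $(B_n)_{n<\omega}$ in $J$, form $U$ from a rooted ray $u_0u_1\ldots$ by attaching $N_n$ at $u_{2n}$ and $B_n$ at $u_{2n+1}$. The map $v_n\mapsto u_{2n}$ extends to a rooted model of $T$ in $U$. Conversely, choose $j_0<j_1<\cdots$ such that the multiset attached at $u_n$ is below $N_{j_n}$. Then $u_n\mapsto v_{j_n}$ extends to a rooted model of $U$ in $T$. So $U\equiv T$, and by Lemma~\ref{lem:spine}(i), applied in $T$, or directly from $T\leq T_{v_n}\leq U_{u_{2n}}$, every $u_n$ lies in the spine of $U$. All attached trees are strictly below $T$, so the spine of $U$ is exactly $u_0u_1\ldots$. The isomorphism type of $U$ therefore determines $(B_n)$. Since $T$ is not a rooted ray, $|J|\geq2$, and
\[
 \nu(T)\geq|J|^{\aleph_0}=(\aleph_0+|J|)^{\aleph_0}\geq\beta^{\aleph_0}=\beta^\sigma.
\]

Now assume that some spine vertex has two children in the spine. By Lemma~\ref{lem:spine}(i), every $T_v$ with $v\in\Sigma$ contains such a vertex. Write $\delta=\delta(T)$. This cardinal is infinite, and $\delta\geq\beta$ because all side trees are below $T$. For each $S\leq T$ we have $\tr{S,T}\equiv T$, and different $S$ give different trees. Hence $\nu(T)=\delta$, and it suffices to prove that $\delta^\sigma=\delta$.

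Choose spine vertices $z_0,z_1,\ldots$ such that $z_n$ has distinct children $z_n',z_n''\in\Sigma$ and $z_{n+1}\in V(T_{z_n'})$. Given trees $S_n\leq T$ for $n<\omega$, take a rooted ray $u_0u_1\ldots$ and attach the single tree $\tr{S_n}$ at $u_n$. The result is below $T$: send $u_n$ to $z_n$, and map $\tr{S_n}$ into $T_{z_n''}$ by Lemma~\ref{lem:minor-shape}. Of the two children of $u_n$, the vertex $u_{n+1}$ has two children and the other has one. So the resulting tree determines the sequence $(S_n)$, and $\delta^{\aleph_0}=\delta$.

Let $\theta_v\geq1$ be the number of children in $\Sigma$ of a vertex $v\in\Sigma$. We claim that $\delta^{\theta_v}=\delta$. This is clear for finite $\theta_v$. For infinite $\theta_v$, every multiset $B$ of at most $\theta_v$ trees below $T$ satisfies $\tr B\leq T_v$. By \eqref{eq:h-infinite},
\[
 \delta\geq h(\delta,\theta_v)\geq\delta^{\min\{\delta,\theta_v\}}.
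\]
Since $\delta^\delta>\delta$, the minimum is $\theta_v$, and the claim follows.

Finally, let $\Sigma_n$ be the set of spine vertices at distance $n$ from the root. The claim gives $\delta^{|\Sigma_{n+1}|}=\prod_{v\in\Sigma_n}\delta^{\theta_v}=\delta^{|\Sigma_n|}$, so $\delta^{|\Sigma_n|}=\delta$ for all $n$. Therefore $\delta^\sigma=\prod_{n<\omega}\delta^{|\Sigma_n|}=\delta^{\aleph_0}=\delta$.
\end{proof}

\begin{definition}\label{def:core}
A child $u$ of a vertex $v$ is \emph{exceptional} if $T_u$ belongs to $F(M(T_v))$. If $T$ is self-similar, its \emph{core} $C(T)$ is empty and its only \emph{piece} is $T$. Otherwise, $C(T)$ is the smallest vertex set that contains the root and contains, with each vertex, all its exceptional children $u$ for which $T_u$ is not self-similar. The \emph{pieces} of $T$ are then the self-similar trees $T_u$, where $u$ is an exceptional child of a core vertex.

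A \emph{layer} of $T$ is a pair $(v,\theta)$, where $v\in C(T)$ and $\theta$ is a level of $M(T_v)$. It is \emph{flexible} if this level is flexible. We write $I_{v,\theta}$ and $h_{v,\theta}$ for the corresponding $I_\theta$ and $h_\theta$.
\end{definition}

Each component of $T-C(T)$ is a piece or a member of $M(T_v)_\theta$ for some layer $(v,\theta)$. In the latter case it belongs to $I_{v,\theta}$. The following theorem takes the place of the finite-core formula for countable small trees in \cite[Section~4]{WL26}.

\begin{theorem}\label{thm:decomposition}
Every rooted tree $T$ has a finite core, finitely many pieces $P$, and finitely many layers $(v,\theta)$. Moreover,
\[
 \nu(T)=\prod_P\nu(P)\cdot\prod_{(v,\theta)\text{ flexible}}h_{v,\theta},
 \qquad
 D(T)=\aleph_0\cdot\prod_PD(P)\cdot\prod_{(v,\theta)}h_{v,\theta}.
\]
In particular, $\nu(T)$ is $1$ or infinite.
\end{theorem}

\begin{proof}
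Every vertex has finitely many exceptional children. If $u$ is a child of a core vertex $v$, then $T_u<T_v$, so the core contains no ray by Theorem~\ref{thm:NW}. K\H{o}nig's lemma shows that the core is finite. By Lemma~\ref{lem:levels}, there are finitely many pieces and layers.

We prove the remaining assertions by induction on $|C(T)|$. If the core is empty, the formulas are trivial, and $\nu(T)$ is $1$ or infinite by Theorem~\ref{thm:self-similar}. Otherwise, $\nu(T)=\nu(M(T))$ and $D(T)=D(M(T))$ by Lemmas~\ref{lem:root} and~\ref{lem:spine}. For an exceptional child $u$ of the root, $T_u$ has the smaller core $C(T)\cap V(T_u)$. So Theorem~\ref{thm:multiset} applies to $M(T)$. Substituting the formulas for these trees $T_u$ into \eqref{eq:nuM} and \eqref{eq:DM} gives those for $T$, and each factor is $1$ or infinite.
\end{proof}

The last assertion recovers the rooted alternative of \cite[Theorem~1]{BS23}. It shows that Theorem~\ref{thm:multiset} applies to every multiset of rooted trees.

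\begin{lemma}\label{lem:elementary}
A rooted tree $T$ is elementary if and only if all its pieces are rooted rays and all the sets $I_{v,\theta}$ are finite.
\end{lemma}

\begin{proof}
A finite set $I_{v,\theta}$ contains only finite trees, because it is closed downwards. So the stated conditions imply that $X=C(T)$ witnesses that $T$ is elementary.

Conversely, let $X$ be a witness, and let $k$ bound the orders of the finite components of $T-X$. A vertex outside $X$ has finite degree. For $v\in X$, every component of $T-v$ that avoids $X$ is a component of $T-X$. Hence, for every vertex $v$,
\begin{equation}\label{eq:bounded}
 \text{all but finitely many components of $T-v$ have order at most $k$.}
\end{equation}
All trees in $I_{v,\theta}$ therefore have order at most $k$, and $I_{v,\theta}$ is finite.

The spine of a piece $P$ contains a ray starting at the root of $P$. A tail of this ray lies in a ray component of $T-X$, and all but finitely many vertices of that component have degree $2$ in $T$. So $P_w$ is a rooted ray for some $w\in\Sigma(P)$. Since $P\equiv P_w$, the piece $P$ is a rooted ray.
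\end{proof}

\begin{corollary}\label{cor:core}
Let $T$ be a rooted tree of infinite order $\kappa$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $D(T)\leq\nu(T)+c(\kappa)$.
\item If $T$ is not elementary, then $\nu(T)\geq2^{\aleph_0}$.
\item If $\aleph_0\leq\nu(T)<c(\kappa)$, then the set of vertices of degree $\kappa$ is finite and nonempty.
\end{enumerate}
\end{corollary}

\begin{proof}
Compare the two products in Theorem~\ref{thm:decomposition}. A piece has $D(P)=\nu(P)$ unless it is a rooted ray, in which case $D(P)=\aleph_0$. A layer that is not flexible has $h_{v,\theta}=c(\theta)\leq c(\kappa)$. This gives (i). For (ii), Lemma~\ref{lem:elementary} provides a piece other than a rooted ray or an infinite set $I_{v,\theta}$. Either contributes a factor of at least $2^{\aleph_0}$ to $\nu(T)$, by Theorem~\ref{thm:self-similar} or \eqref{eq:h-infinite}.

For (iii), let $W$ be the set of rooted trees that lie below a piece or in some $I_{v,\theta}$. Each piece satisfies $\delta(P)\leq\aleph_0+\nu(P)\leq\nu(T)$. Each $I_{v,\theta}$ is finite or has size at most $h_{v,\theta}\leq\nu(T)$. Thus $|W|\leq\nu(T)<c(\kappa)$, and there is a cardinal $\eta<\kappa$ such that the star with $\eta$ leaves is not in $W$. The set $W$ is closed downwards and contains $T_u$ for every $u\notin C(T)$. So every vertex outside the finite core has fewer than $\eta$ children, and only finitely many vertices have degree $\kappa$. Note that $\kappa$ is uncountable, because $c(\kappa)>\aleph_0$. If no vertex had degree $\kappa$, one infinite cardinal below $\kappa$ would bound all degrees, and hence also $|T|$. This is a contradiction.
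\end{proof}

\section{Counting trees of arbitrary order}

We begin with the recursion for rooted trees.

\begin{theorem}\label{thm:recursion}
Let $\kappa$ be infinite and let $T$ be a rooted tree of order at most $\kappa$. Then $\nu(T)$ and $D(T)$ belong to $\Spec(\kappa)$. They are obtained from the values at trees $S<T$ as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ is a rooted ray, then $\nu(T)=1$ and $D(T)=\aleph_0$.
\item If $T$ is any other self-similar tree, then
\[
 \nu(T)=D(T)=\Bigl(\sup_{v\in\Sigma(T)}D(R_v)\Bigr)^{|\Sigma(T)|}.
\]
\item If $T$ is not self-similar, then $\nu(T)$ and $D(T)$ are given by \eqref{eq:nuM} and \eqref{eq:DM} with $M=M(T)$. Here $|I_\theta|$ is the sum of the cardinals $\nu(S)$ over representatives $S$ of the equivalence classes in $I_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formulas follow from Lemmas~\ref{lem:root} and~\ref{lem:spine} and Theorems~\ref{thm:multiset} and~\ref{thm:self-similar}. They refer only to trees strictly below $T$. In (ii) this is Lemma~\ref{lem:spine}(iii), and in (iii) it holds because all members of $M(T)$ are strictly below $T$.

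We prove membership in $\Spec(\kappa)$ by induction along $<$, which is well founded by Theorem~\ref{thm:NW}. Case (i) is clear, and case (ii) follows from Lemma~\ref{lem:products}. In case (iii), it is enough to show that $h_\theta\in\Spec(\kappa)$ for each level $\theta$. Note that $\theta\leq\kappa$. If $|I_\theta|\leq\theta$, then $h_\theta=c(\theta)^{|I_\theta|}\in\Spec(\kappa)$. Suppose that $|I_\theta|>\theta$, and put $\xi=\sup_{a\in M_\theta}D(a)$. By Lemma~\ref{lem:levels}(i), the set $I_\theta$ consists of the trees that lie below one of the $\theta$ members of $M_\theta$. Thus $\xi\leq|I_\theta|\leq\theta\xi$, which forces $|I_\theta|=\xi$. The induction hypothesis and Lemma~\ref{lem:products} give $h_\theta=\xi^\theta\in\Spec(\kappa)$.
\end{proof}

Forgetting the root may identify infinitely many rooted twins. To control this loss, we bound the number of orbits.

\begin{definition}\label{def:orbits}
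For a rooted tree $S$, let $o(S)$ be the number of vertex orbits of its group of root-preserving automorphisms. For a multiset $B$ of rooted trees, let $o(B)$ be the sum of $o(S)$ over the distinct trees $S$ occurring in $B$. For a rooted tree $T$, put $\Omega(T)=\aleph_0+\sup\{o(S):S\leq T\}$.
\end{definition}

We have $o(\tr B)=1+o(B)$. If $S$ arises from a rooted tree $S_0$ by attaching multisets $B_i$, then $o(S)\leq|S_0|+\sum_io(B_i)$, because every automorphism of an attached rooted forest extends by the identity.

\begin{lemma}\label{lem:orbits}
Every rooted tree $T$ satisfies $2^{\Omega(T)}\leq2^{\aleph_0}+\nu(T)$.
\end{lemma}

\begin{proof}
We again use induction along $<$. The rooted ray has $\Omega=\aleph_0$. For any other self-similar tree $T$, Lemma~\ref{lem:minor-shape} gives $\Omega(T)\leq\sigma\cdot\sup_{v\in\Sigma}\Omega(R_v)=\sum_{v\in\Sigma}\Omega(R_v)$. By induction and Theorem~\ref{thm:self-similar},
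\[
 2^{\Omega(T)}\leq\prod_{v\in\Sigma}2^{\Omega(R_v)}\leq(2^{\aleph_0}+\beta)^\sigma=\beta^\sigma=\nu(T).
\]

Suppose that $T$ is not self-similar, and put $M=M(T)$. For each level $\theta$, we find a cardinal $\tau_\theta$ such that $o(B)\leq\tau_\theta$ for all $B\leq M_\theta$ and $2^{\tau_\theta}\leq2^{\aleph_0}+\nu(T)$. If $I_\theta$ is finite, it consists of finite trees, and we take $\tau_\theta=\aleph_0$. Otherwise, put $\rho=\min\{|I_\theta|,\theta\}$ and let $Y$ be the set of distinct trees in $M_\theta$. Then $|Y|\leq\rho$. A multiset below $M_\theta$ contains at most $\rho$ distinct trees, each below an element of $Y$. So $\tau_\theta=\rho\cdot\sum_{y\in Y}\Omega(y)$ has the first property. Since $\nu(y)\leq|I_\theta|$ for $y\in Y$, induction, \eqref{eq:h-infinite}, and \eqref{eq:nuM} give
\[
 2^{\tau_\theta}=\Bigl(\prod_{y\in Y}2^{\Omega(y)}\Bigr)^{\rho}
 \leq(2^{\aleph_0}+|I_\theta|)^\rho=|I_\theta|^\rho\leq h_\theta\leq\nu(T).
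\]

By Lemma~\ref{lem:root}, each $S\leq T$ satisfies $o(S)\leq1+o(B)$ for some $B\leq M$. Splitting $B$ along $M=F(M)+\sum_\theta M_\theta$ yields
\[
 \Omega(T)\leq\aleph_0+\sum_{a\in F(M)}\Omega(a)+\sum_\theta\tau_\theta.
\]
The right side has finitely many terms and equals the largest one. For $a\in F(M)$, induction and \eqref{eq:nuM} give $2^{\Omega(a)}\leq2^{\aleph_0}+\nu(a)\leq2^{\aleph_0}+\nu(T)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $rs$ be an edge of a tree $T$. Let $A$ and $B$ be the components containing $r$ and $s$, respectively, after this edge is deleted. Then $\nu(T,r)=\nu(A,r)\cdot\nu(B,s)$. Consequently, $\nu(T,r)$ is the same for all $r\in V(T)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:add}
 \nu(M+\{S\})=\nu(M)\cdot\nu(S)
\end{equation}
for every multiset $M$ of rooted trees and every rooted tree $S$. Adding one member changes neither the levels nor the sets $L_\theta$ and $I_\theta$. If $m_M(S)$ is finite, then $S$ joins the exceptional part, and \eqref{eq:add} follows from \eqref{eq:nuM}. Otherwise the exceptional part is unchanged, so $\nu(M+\{S\})=\nu(M)$. In this case the equivalence class of $S$ lies in some $I_\theta$. Thus either $\nu(S)=1$ or $\aleph_0\leq\nu(S)\leq|I_\theta|\leq h_\theta\leq\nu(M)$, and \eqref{eq:add} holds again.

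Next, every rooted tree $U$ satisfies $\nu(U)=\nu(M(U))$. By Lemma~\ref{lem:spine}(ii), we may assume that $M(U)$ has a member $S\equiv U$. Lemma~\ref{lem:root} and \eqref{eq:add} then give $\nu(M(U))\leq\nu(U)=\nu(S)\leq\nu(M(U))$.

Since $M(T,r)=M(A,r)+\{(B,s)\}$, the product formula follows. It is symmetric in $r$ and $s$, and $T$ is connected, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:unrooted-minors}
Every tree $T$ and vertex $r\in V(T)$ satisfy $d(T)\leq D(T,r)$ and $\Lambda(T)\leq\Omega(T,r)$.
\end{lemma}

\begin{proof}
Let $H\subseteq T$ be a subdivision of a tree $S$, and let $z$ be the vertex of $H$ nearest to $r$. If $z$ corresponds to a vertex of $S$, let $S'$ be $S$ rooted at that vertex. Otherwise, subdivide once the edge of $S$ whose path contains $z$, and let $S'$ be the resulting tree rooted at the new vertex. In both cases $S'\leq(T,r)$, by a model sending the root to $z$. Each $S'$ arises from at most two isomorphism types $S$, so $d(T)\leq2\delta(T,r)\leq D(T,r)$. Root-preserving automorphisms of $S'$ restrict to automorphisms of $S$, so $\orb(S)\leq o(S')$.
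\end{proof}

The first case of the next proof adapts the fixed-vertex argument of \cite{BT06} and \cite[Section~4.2]{BS23}. Lemma~\ref{lem:orbits} handles the trees to which that argument does not apply.

\begin{theorem}\label{thm:unroot}
Every tree $T$ satisfies $|[T]|=\nu(T,r)$ for all $r\in V(T)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:edge}, we may choose $r$ freely. Write $\nu=\nu(T,r)$. Forgetting the root maps the rooted twins of $(T,r)$ into $[T]$.

Suppose first that, for some cardinal $\theta$, the set $X_T$ of vertices of degree at least $\theta$ is finite and nonempty. Choose $r\in X_T$. Let $S\topeq T$, define $X_S$ with the same $\theta$, and take models $\phi:T\to S$ and $\psi:S\to T$. Models do not decrease degrees, so any such $\phi$ and $\psi$ restrict to bijections between $X_T$ and $X_S$. Hence $(\psi\phi)^n(r)=r$ for some $n\geq1$. The models $\phi$ and $(\psi\phi)^{n-1}\psi$ show that $(S,\phi(r))\equiv(T,r)$, so the forgetful map is onto. Now let $(S,s)\equiv(T,r)$, and take $\psi$ to be a rooted model. Some vertex of $X_S$ is sent to $r$, and that vertex must be the root $s$. So the forgetful map has finite fibres. Since $\nu$ is $1$ or infinite, $|[T]|=\nu$.

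Suppose now that no such $\theta$ exists. Then $\kappa=|T|$ is infinite. If $T$ is elementary, it has finitely many vertices of infinite degree, and hence none. For a witness $X$, the forest $T-X$ then has finitely many components. So $T$ has finitely many vertices of degree at least $3$, and hence none. Thus $T$ is a ray or a double ray. In both cases $|[T]|=1$, and $\nu=1$ by Lemma~\ref{lem:edge}.

If $T$ is not elementary, Corollary~\ref{cor:core}(ii) gives $\nu\geq2^{\aleph_0}$. Part (iii) of that corollary and our assumption give $\nu\geq c(\kappa)$. By part (i) and Lemma~\ref{lem:unrooted-minors},
\[
 |[T]|\leq d(T)\leq D(T,r)\leq\nu.
\]
A twin $S$ can be rooted in $\orb(S)\leq\Lambda(T)$ nonisomorphic ways, so $\nu\leq|[T]|\cdot\Lambda(T)$. Lemmas~\ref{lem:orbits} and~\ref{lem:unrooted-minors} give $\Lambda(T)<2^{\Omega(T,r)}\leq\nu$. Therefore $\nu\leq|[T]|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
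Theorems~\ref{thm:recursion} and~\ref{thm:unroot} provide the recursion and show that $|[T]|\in\Spec(\kappa)$ whenever $|T|=\kappa$.

Let $\aleph_0\leq\mu\leq c(\kappa)$ and $0\leq\lambda\leq\kappa$. We first construct a rayless rooted tree $U$ of order at most $\kappa$ with $\nu(U)=\mu^\lambda$. For $\lambda=0$, take a single vertex.

Suppose that $1\leq\lambda\leq\mu$. Choose an infinite $\theta\leq\kappa$ with $c(\theta)=\mu$; one may take $\theta=\aleph_0$ if $\mu=\aleph_0$, and $\theta=\aleph_\mu$ otherwise. Note that $\mu\leq\theta$. If $\lambda$ is infinite, choose in the same way $\eta\leq\kappa$ with $c(\eta)=\lambda$. If $\lambda$ is finite, put $\eta=1$. Let $M$ consist of $\theta$ copies of the star with $\eta$ leaves, and put $U=\tr M$. Then $F(M)$ is empty, the only level is $\theta$, and $L_\theta=I_\theta$ is the set of stars with at most $\eta$ leaves, including the single vertex. The level is flexible, and $|I_\theta|$ is $\lambda$ or $2$ according as $\lambda$ is infinite or finite. By \eqref{eq:h} and \eqref{eq:nuM}, we get $\nu(U)=\mu^\lambda$.

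Suppose that $\lambda>\mu$, so that $\mu^\lambda=2^\lambda$. For ordinals $\xi\leq\lambda$, define $W_\xi$ recursively by letting $M(W_\xi)$ contain one copy of each $W_\zeta$ with $\zeta<\xi$. The vertices of $W_\xi$ correspond to the finite strictly decreasing sequences of ordinals below $\xi$. Thus $W_\xi$ is rayless, and its rank as a well-founded tree is $\xi$. These trees are therefore pairwise nonisomorphic, and they increase with $\xi$. The tree $U=W_\lambda$ has order $\lambda$. Every member of $M(U)$ lies below $\lambda$ members, so $\lambda$ is a level with $|I_\lambda|\geq\lambda$. Hence $\nu(U)\geq h(\lambda,\lambda)=2^\lambda$. Equality holds because there are at most $2^\lambda$ rooted trees of order $\lambda$.

Now join the root of $U$ by an edge to the centre of a star with $\kappa$ leaves. This star has $\nu=1$ by \eqref{eq:nuM}. By Lemma~\ref{lem:edge} and Theorem~\ref{thm:unroot}, we obtain a rayless tree of order $\kappa$ with exactly $\mu^\lambda$ twins. The infinite complete binary tree has $\nu=2^{\aleph_0}$ by Theorem~\ref{thm:self-similar}. If $\mu^\lambda\geq2^{\aleph_0}$, joining it by one more edge gives a large tree with the same order and the same number of twins.
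\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
Here $c(\kappa)=\aleph_0$. The power $\aleph_0^\lambda$ equals $1$ for $\lambda=0$, equals $\aleph_0$ for positive finite $\lambda$, and equals $2^\lambda$ for infinite $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
Fix a root $r$. We use Theorem~\ref{thm:unroot} throughout.

For (i), Lemma~\ref{lem:unrooted-minors} and Corollary~\ref{cor:core}(i) give $d(T)\leq|[T]|+c(\kappa)$. Conversely, $d(T)\geq|[T]|$, and $d(T)\geq c(\kappa)$ because $T$ has a subtree of every positive order at most $\kappa$.

For (ii), the lower bound follows from Corollary~\ref{cor:core}(ii) and Lemmas~\ref{lem:orbits} and~\ref{lem:unrooted-minors}. For the upper bound, write $\Lambda=\Lambda(T)$ and index the orbits of a twin $S$ by a subset of $\Lambda$. Let $e_{ij}\leq\kappa$ be the number of neighbours in orbit $j$ of a vertex in orbit $i$. By a standard argument, the matrix $(e_{ij})$ determines $S$. Indeed, given two trees with the same matrix, match two vertices of the same index and proceed outwards. If two vertices of index $i$ are matched, and their parents, if any, are matched and have the same index, then they have equally many children of each index $j$. So the matching extends to an isomorphism. There are at most $2^\Lambda\cdot c(\kappa)^\Lambda=c(\kappa)^\Lambda$ choices of index set and matrix. If $c(\kappa)\leq2^{\aleph_0}$, this bound equals $2^\Lambda$.

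For (iii), suppose that $A<B$ and $n_v(A)\leq n_v(B)=\theta$ with $\theta$ infinite. Adding at most $\theta$ copies of $A$ to $\theta$ copies of $B$ gives an equivalent multiset. So we may change the multiplicity of $A$ in $M(T,v)$ to any cardinal at most $\theta$ without leaving the equivalence class. Hence $|[T]|=\nu(T,v)\geq c(\theta)$.

It remains to show that one of these bounds is attained when $|[T]|>1$. By Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:elementary}, $|[T]|=c(\theta)$ for some flexible layer $(v,\theta)$ of $(T,r)$. The corresponding set $L_\theta$ is a finite set of finite trees and is not an antichain. Equivalent finite rooted trees are isomorphic, so we can choose $A<B$ in $L_\theta$ with $B$ maximal in $L_\theta$. By Lemma~\ref{lem:levels}(i), the multiplicity of $B$ in $M(T_v)$ is $\theta$, and that of $A$ is at most $\theta$. The forest $T-v$ has at most one component besides the members of $M(T_v)$. Therefore $n_v(A)\leq n_v(B)=\theta$.
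\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
A finite tree is elementary and has one twin, so let $T$ be countably infinite. Then $\Lambda(T)=\aleph_0$, and Theorem~\ref{thm:formulas}(ii) gives the first assertion. Suppose that $T$ is elementary. All the numbers $n_v(A)$ are countable. By Theorem~\ref{thm:formulas}(iii), $|[T]|=\aleph_0$ if $n_v(B)$ is infinite for some $v$ and some finite $B$ with at least two vertices, and $|[T]|=1$ otherwise. By \eqref{eq:bounded}, such a $B$ exists at $v$ exactly when infinitely many neighbours of $v$ are not leaves.
\end{proof}

\begin{remark}
In contrast with the countable case, the order of an uncountable large tree need not determine its number of twins. By Theorems~\ref{thm:self-similar} and~\ref{thm:unroot}, the tree in which every vertex has $\kappa$ children has $2^\kappa$ twins, whereas a ray with $\kappa$ leaves attached at each vertex has $c(\kappa)^{\aleph_0}$ twins.
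\end{remark}

\end{document}
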